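# SUBGROUPS OF FINITELY GENERATED CONJUGACY SEPARABLE GROUPS

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification*: 20E26, 20E18, 20E06, 20E22, 20F16.
*Keywords*: residually finite group, hereditary conjugacy separability, conjugacy distinguished subgroup, embedding theorem, solvable group.

**Abstract.** A subgroup of a finitely generated conjugacy separable group is countable and residually finite. We prove that there is no other restriction: every countable residually finite group embeds in a 2-generator group all of whose subgroups of finite index are conjugacy separable. A solvable group of derived length $d$ embeds in such a group of derived length at most $d+2$. For every extension-closed variety $\mathcal C$ of finite groups, we also prove that every countable residually $\mathcal C$ group embeds in a finitely generated hereditarily conjugacy $\mathcal C$-separable group. Finally, the countable conjugacy $\mathcal C$-separable groups are exactly the malnormal conjugacy $\mathcal C$-distinguished subgroups of finitely generated conjugacy $\mathcal C$-separable groups.

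## 1. Introduction

This paper determines which groups can be subgroups of a finitely generated conjugacy separable group. Our terminology follows Ribes and Zalesskii [15].

Throughout, $\mathcal C$ is an *extension-closed variety of finite groups*: a class of finite groups, not all trivial, that is closed under subgroups, quotients and extensions. The classes of all finite groups and of all finite $p$-groups are examples. The normal subgroups $N$ of a group $R$ with $R/N\in\mathcal C$ define the *pro-$\mathcal C$ topology* of $R$, with completion $R_{\hat{\mathcal C}}$. The group $R$ is *residually $\mathcal C$* when this topology is Hausdorff. We write $x^r=r^{-1}xr$, and a bar denotes closure in the completion.

A residually $\mathcal C$ group $R$ is *conjugacy $\mathcal C$-separable* if elements of $R$ that are conjugate in $R_{\hat{\mathcal C}}$ are conjugate in $R$. It is *hereditarily* conjugacy $\mathcal C$-separable if every open subgroup has this property. A subgroup $H$ is *conjugacy $\mathcal C$-distinguished* if every element of $R$ with an $R_{\hat{\mathcal C}}$-conjugate in $\bar H$ has an $R$-conjugate in $H$. For the variety of all finite groups we omit $\mathcal C$ and write $\hat R$.

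Conjugacy separability is usually established one class at a time. Examples are groups with a free normal subgroup and quotient in $\mathcal C$, called *free-by-$\mathcal C$* groups [15], right-angled Artin groups [9], and virtually compact special hyperbolic groups [10]. The property fails for many residually finite groups, including $\mathrm{SL}_n(\mathbf Z)$ for $n\ge3$ [17] and some finitely generated solvable groups [19]. It does not pass to subgroups [8], so one may ask whether such failures can always be repaired in a finitely generated overgroup. They can, even within the class of solvable groups.

**Theorem A.** *Every countable residually finite group $G$ embeds in a 2-generator hereditarily conjugacy separable group $\Gamma$ whose second derived subgroup satisfies all the laws of $G$. In particular, if $G$ is solvable of derived length $d$, then $\Gamma$ is solvable of derived length at most $d+2$.*

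*If $G$ is finitely generated, one can also arrange that $\hat G\to\hat\Gamma$ is injective, and that two elements of $G$ are conjugate in $\Gamma$ exactly when they are conjugate in $\hat G$.*

For instance, a single 2-generator hereditarily conjugacy separable group contains every finitely generated linear group (Corollary 7).

Higman, Neumann and Neumann [7] embedded countable groups in 2-generator groups, and Neumann and Neumann [12] obtained the bound $d+2$ for solvable groups. The closest predecessor of Theorem A is Wilson's embedding of countable residually finite groups in 2-generator residually finite groups [20]. More recently, Bishop and Schesler [2] embedded finitely generated residually finite groups in branch groups, preserving conjugacy. Conjugacy separable groups with various special features have been built from wreath products and related groups in [1], [3] and [18]. We know of no earlier general embedding theorem with a conjugacy separable target.

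The group in Theorem A is not suited to finite $p$-groups. A second construction handles every variety.

**Theorem B.** *A countable group is residually $\mathcal C$ if and only if it embeds in a finitely generated hereditarily conjugacy $\mathcal C$-separable group. Five generators suffice.*

Ribes and Zalesskii [15] showed that closed finitely generated subgroups of free-by-$\mathcal C$ groups are conjugacy $\mathcal C$-distinguished, and proved similar results for limit groups and certain one-relator groups. The next theorem identifies the malnormal subgroups of this kind when the ambient group is allowed to vary.

**Theorem C.** *A countable group is conjugacy $\mathcal C$-separable if and only if it is isomorphic to a malnormal subgroup of a finitely generated conjugacy $\mathcal C$-separable group. This subgroup can be taken to be closed and conjugacy $\mathcal C$-distinguished.*

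Adjoining the missing conjugating elements to a countable group is easy (Lemma 2). The difficulty is to reach a finitely generated group without creating new inseparable conjugacy classes. In Section 3 we use a diagonal product of finite groups, as in B. H. Neumann [11], and the sparsely supported functions of [12]. A twist in the shift then separates the conjugacy classes outside the base group. In Sections 4 and 5 we approximate an amalgam by amalgams of finite groups, following Dyer [4] (see also [13]). There the generators of the given group are stored along a $p$-adically continuous sequence.

## 2. Conjugating elements in completions

In this section we isolate the property that will be verified in both constructions.

A *$\mathcal C$-topology* on a group $R$ is a Hausdorff group topology with a base at $1$ consisting of normal subgroups $N$ with $R/N\in\mathcal C$. Let $\bar R$ be the completion. We consider two conditions.

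**(CS)** If $g,g'\in R$ are conjugate in $\bar R$, they are conjugate in $R$.

**(CD)** If $g,g'\in R$, $z\in\bar R$, $g^z=g'$, and $O$ is an open normal subgroup of $\bar R$, then $g^{z_0}=g'$ for some $z_0\in R\cap zO$.

Thus (CS) is the case $O=\bar R$ of (CD). The relation between (CD) and hereditary conjugacy separability is due to Minasyan ([9], Proposition 3.2) and, for general $\mathcal C$, to Ferov [5]. We include the short arguments that we need.

We use two published facts. The pro-$\mathcal C$ topology of a group induces on each open subgroup its own pro-$\mathcal C$ topology ([14], Lemma 3.1.4). Every free-by-$\mathcal C$ group is conjugacy $\mathcal C$-separable ([15], Theorem 3).

**1. Lemma.** *Let $R$ be residually $\mathcal C$, with its pro-$\mathcal C$ topology.*

(a) *If $R$ satisfies* (CD), *it is hereditarily conjugacy $\mathcal C$-separable.*

(b) *If $R$ is free-by-$\mathcal C$, it satisfies* (CD).

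*Proof.* (a) Let $U$ be open in $R$, and let $g,g'\in U$ be conjugate by $z\in U_{\hat{\mathcal C}}=\bar U$. Apply (CD) with $O\le\bar U$. Then $z_0\in R\cap\bar U=U$.

(b) Put $U=O\cap R$ and write $z=ru$ with $r\in R$, $u\in O$. The elements $g^r$ and $g'$ lie in the open subgroup $V=\langle g'\rangle U$, and they are conjugate in $\bar V=V_{\hat{\mathcal C}}$. Since $V$ is free-by-$\mathcal C$, they are conjugate by some $u_0(g')^k$ with $u_0\in U$. Take $z_0=ru_0$. $\square$

**2. Lemma.** *Let $P$ be a countably based profinite group. Every countable subgroup of $P$ lies in a countable subgroup $H$ with the following property. If $g,g'\in H$, and a coset of an open normal subgroup of $P$ contains an element conjugating $g$ to $g'$, then it contains such an element of $H$.*

*Proof.* Start with the given subgroup $H_0$. There are countably many triples consisting of two elements of $H_n$ and a coset. Obtain $H_{n+1}$ by adjoining one conjugating element for each triple that admits one. Put $H=\bigcup H_n$. $\square$

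## 3. Wreath products

In this section we prove Theorem A. In a wreath product $Q\wr\mathbf Z/n$, we denote the generator of the top group by $s$. It acts on functions by $u^s(\nu)=u(\nu-1)$.

**The group $D$.** Choose a descending chain of normal subgroups $N_r$ of finite index in $G$, with trivial intersection. If $G$ is finitely generated, choose a base of its profinite topology. Put $Q_r=G/N_r$ and
$$P=\prod_r\big(Q_r\wr\mathbf Z/|Q_r|\big).$$
Embed $G$ in $P$ by means of constant functions. If $u(\nu)=g^{-\nu}$, then $u^{-1}u^s$ is the constant function $g$. So each element of $G$ is a commutator in $P$. By Lemma 2, there is a countable subgroup $D\le P$ such that $G\le D'$, and elements of $D$ that are conjugate in $P$ are conjugate in $D$. The derived subgroup $D'$ lies in the product of the base groups, so it satisfies the laws of $G$.

List the elements of $D$ as $d_1,d_2,\dots$, each occurring infinitely often. Let $D_i$ be the image of $D$ in the first $r(i)$ factors of $P$. Here $r(i)\in\{0,\dots,i\}$ is the largest integer for which this image is generated by $d_1,\dots,d_i$. Then $r(i)\to\infty$. Consequently, two elements of $D$ that are equal (respectively, conjugate) in $D_i$ for all large $i$ are equal (respectively, conjugate) in $D$. We use the same letter for an element of $D$ and its images.

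**The group $\Gamma$.** Let $\Delta_i$ be the group of all maps $D_i\to D_i$ under pointwise multiplication. Identify $D_i$ with the constant maps, and let $\omega_i\in\Delta_i$ be the identity map. Starting from $o_0=1$, define
$$a_i=100\,o_{i-1},\qquad n_i=100\cdot i!\cdot a_i,\qquad L_i=\Delta_i\wr\mathbf Z/n_i,\qquad o_i=|L_1\times\dots\times L_i|.$$
Every positive integer divides $n_i$ and $o_i$ for all large $i$. Moreover,
$$a_{i-1}\le o_{i-1}=a_i/100.\tag{1}$$

Let $f_i\in L_i$ be the function with $f_i(a_j)=d_j$ for $1\le j\le i$, and trivial elsewhere. Let $\eta_i$ be the function with value $\omega_i$ at $n_i/2$, and trivial elsewhere. Put $t_i=s\eta_i$. Let $W=\mathbf Z\wr\mathbf Z$, with its usual generators $f_0$ (in the base) and $t_0$. Define
$$f=(f_0,f_1,\dots),\qquad t=(t_0,t_1,\dots),\qquad \Gamma=\langle f,t\rangle\le W\times\prod_{i\ge1}L_i .$$
The group $\Gamma$ is residually finite. We call $L_i$ the *$i$-th level*, and write $\gamma_i$ for the component of $\gamma\in\hat\Gamma$ in it.

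Put $f^{[m]}=f^{t^m}$, $B=\langle f^{[m]}\mid m\in\mathbf Z\rangle$ and $K=B'$. The images of the $f^{[m]}$ form a basis of the base group of $W$. Hence $K$ is the kernel of $\Gamma\to W$.

Conjugation by $t_i^m$ translates a function by $m$, provided its support does not meet $n_i/2$ while being moved. In particular,
$$\text{for } |m|\le2a_i,\ f_i^{[m]}\text{ has value }d_j\text{ at }a_j+m\ (j\le i)\text{, and is trivial elsewhere.}\tag{2}$$
All these positions lie in $[-2a_i,3a_i]$, so congruences between them modulo $n_i$ are equalities.

Say that $u\in B$ has *radius at most $R$* if it is a word in the $f^{[m]}$ with $|m|\le R$. Let $f_\infty:\mathbf Z\to D$ have value $d_j$ at $a_j$ for all $j$, and be trivial elsewhere. Let $u_\infty$ be the same word in the translates of $f_\infty$. Part (a) below shows that $u_\infty$ depends only on $u$.

Call an integer $m$ *$J$-generic* if $40\,o_{J-1}\le m<41\,o_{J-1}$. Every residue class modulo $o_{J-1}$ contains such an integer. On the levels $i<J$, the element $f^{[m]}$ depends only on this residue class.

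**3. Lemma.** *Let $u\in B$ have radius at most $R$.*

(a) *If $R\le o_{i-1}$, then $u_i(\nu)$ is the image of $u_\infty(\nu)$ for $-R\le\nu\le a_i+R$. The support of $u_i$ lies in $\{a_1,\dots,a_i\}+[-R,R]$.*

(b) *Let $v\in B$ have the same image as $u$ in $W$. Then $u_\infty(\nu)\equiv v_\infty(\nu)\pmod{D'}$ for all $\nu$. There is a finite interval $I$ outside which $u_\infty=v_\infty$, and outside which $u_i=v_i$ for all large $i$.*

(c) *If $R\le o_{J-1}$ and $m$ is $J$-generic, then $u_i$ commutes with $f_i^{[m]}$ for all $i\ge J$.*

*Proof.* Part (a) follows from (1) and (2).

(b) Enlarge $R$ so that it also bounds the radius of $v$. Each $f^{[m]}$ has the same exponent sum in $u$ as in $v$, which gives the congruence. By (1), only finitely many integers $\nu$ have two different expressions $a_j+m$ with $|m|\le R$. At any other $\nu$, the value $u_\infty(\nu)$ is determined by the exponent sums. The last assertion follows from (a).

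(c) By (1), every difference $|a_j-a_l|$ is either at most $o_{J-1}$ or at least $99\,o_{J-1}$. So $a_j+m\ne a_l+r$ whenever $|r|\le R$, and the two functions have disjoint supports. $\square$

Let $K_{<J}$ consist of the elements of $K$ that are trivial on all levels $i\ge J$. Let $K_{\ge J}$ consist of those that are trivial on all levels $i<J$.

**4. Lemma.** *For each $J$ one has $K=K_{<J}\times K_{\ge J}$, and $K_{\ge J}$ lies in the normal closure of $t^{o_{J-1}}$ in $\Gamma$.*

*Proof.* The two subgroups are normal in $\Gamma$ and intersect trivially. The group $K$ is the normal closure of the commutators $c_m=[f,f^{[m]}]$. For each $m$, choose a $J$-generic $m'\equiv m\pmod{o_{J-1}}$. Then $c_{m'}\in K_{<J}$ by Lemma 3(c), while $c_mc_{m'}^{-1}\in K_{\ge J}$. This proves the decomposition, and shows that the elements $c_mc_{m'}^{-1}$ normally generate $K_{\ge J}$. They become trivial when $t^{o_{J-1}}$ is killed. $\square$

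For $d\in D$, let $\delta(d)\in W\times\prod L_i$ be trivial in $W$ and, on each level, the function supported at $0$ with value $d$. The map $\delta$ is an injective homomorphism.

**5. Lemma.** $\delta(D')\le K$.

*Proof.* Let $j\ne l$ and $i\ge\max(j,l)$. By (1) and (2), the supports of $f_i^{[-a_j]}$ and $f_i^{[-a_l]}$ can meet only at $0$. So the element
$$c=[f^{[-a_j]},f^{[-a_l]}]\in K$$
agrees with $\delta([d_j,d_l])$ on level $i$.

By Lemma 4, each single level component of an element of $K$ is itself in $K$. Fix $i$, and consider the elements $d\in D_i$ with $\delta(d)_i\in K$. They form a subgroup containing $[d_j,d_l]$ for all $j,l\le i$. Conjugation by $f^{[-a_j]}$ shows that this subgroup is normalized by $d_j$ for $j\le i$. Since $d_1,\dots,d_i$ generate $D_i$, it contains $D_i'$.

For arbitrary $j\neq l$, we can therefore correct $c$ on the finitely many levels $i<\max(j,l)$, and obtain $\delta([d_j,d_l])\in K$. Every commutator in $D$ has this form. $\square$

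**6. Proposition.** *The group $\Gamma$, with its profinite topology, satisfies* (CD).

*Proof.* Let $x,y\in\Gamma$ and $z\in\hat\Gamma$ satisfy $x^z=y$. Let $\varphi$ be a continuous homomorphism from $\hat\Gamma$ to a finite group. We seek $z_0\in\Gamma$ with $x^{z_0}=y$ and $\varphi(z_0)=\varphi(z)$.

We may replace $(x,z)$ by $(x^\gamma,\gamma^{-1}z)$ for any $\gamma\in\Gamma$. We may also replace $z$ by $x^\lambda z$ for any $\lambda\in\hat{\mathbf Z}$, since $\varphi(x^\lambda)=\varphi(x^n)$ for some integer $n$.

Let $\chi:\hat\Gamma\to\hat{\mathbf Z}$ be the exponent of $t$; its kernel is $\bar B$. The kernel of $\hat\Gamma\to\hat W$ is $\bar K$. We have $\hat W=\Lambda\rtimes\hat{\mathbf Z}$, where
$$\Lambda=\varprojlim\,(\mathbf Z/m)[\mathbf Z/n]\ \supseteq\ \mathbf Z[t^{\pm1}].$$
Put $k=\chi(x)=\chi(y)$.

*Case 1: $k\ne0$.* Inverting $x$ and $y$ if necessary, assume $k>0$. Write $\chi(z)=k\lambda+r$ with $r\in\mathbf Z$. Using the two replacements above, we may assume that $z\in\bar B$.

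Write $x=ut^k$ and $y=vt^k$ with $u,v\in B$. Let $\tilde u,\tilde v,\tilde z$ be the images of $u,v,z$ in $\Lambda$. Then
$$\tilde v-\tilde u=\tilde z\,(t^{-k}-1).$$
Reduction modulo $t^k-1$ shows that the left side is divisible by $t^{-k}-1$ in $\mathbf Z[t^{\pm1}]$. Moreover, multiplication by $t^{-k}-1$ is injective on $\Lambda$. Indeed, if $k\mid n$, then a $t^k$-invariant element of $(\mathbf Z/m)[\mathbf Z/mn]$ maps to $0$ in $(\mathbf Z/m)[\mathbf Z/n]$. Hence $\tilde z\in\mathbf Z[t^{\pm1}]$. After conjugating $x$ by an element of $B$, we may assume that $z\in\bar K$ and $\tilde u=\tilde v$.

Take $I$ as in Lemma 3(b), with at least $k$ points. For $\nu\in I$, let $U(\nu)$ be the product, in increasing order of $\mu$, of the $u_\infty(\mu)$ with $\mu\in I$, $\mu\le\nu$ and $\mu\equiv\nu\pmod k$. Define $V(\nu)$ in the same way from $v_\infty$. We claim that
$$U(\nu)=V(\nu)\quad\text{if }\nu\text{ is the last point of }I\text{ in its class modulo }k.\tag{3}$$

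Take $i$ large, so that in particular $k\mid n_i$. We have $t_i^k=\theta s^k$, where $\theta$ has value $\omega_i$ at $n_i/2-1,\dots,n_i/2-k$ and is trivial elsewhere. These points represent each class modulo $k$ once, and they avoid $I$ and the supports of $u_i$ and $v_i$. Since $z_i$ lies in the base group,
$$(v_i\theta)(\mu)=z_i(\mu)^{-1}\,(u_i\theta)(\mu)\,z_i(\mu+k)\qquad(\mu\in\mathbf Z/n_i).$$
Multiply these equations around the cycle $\nu+k\mathbf Z$, starting at its first point in $I$. We find that
$$U(\nu)X\omega_iY\quad\text{and}\quad V(\nu)X\omega_iY$$
are conjugate in $\Delta_i$. Here $X,Y\in D_i$ are products of the common values of $u_i$ and $v_i$ outside $I$. Evaluate both maps at the point $e\in D_i$ for which $U(\nu)XeY=1$. Then $V(\nu)XeY=1$ as well, so $U(\nu)=V(\nu)$ in $D_i$. This holds for all large $i$, which proves (3).

Define $\kappa_\infty(\nu+k)=U(\nu)^{-1}V(\nu)\in D'$ for $\nu\in I$, and let $\kappa_\infty$ be trivial off $I+k$. By (3),
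$$v_\infty(\nu)=\kappa_\infty(\nu)^{-1}u_\infty(\nu)\,\kappa_\infty(\nu+k)\qquad(\nu\in\mathbf Z).$$
By Lemma 5, the finite product $\kappa=\prod_\nu\delta(\kappa_\infty(\nu))^{t^\nu}$ lies in $K$. On all large levels it is the image of $\kappa_\infty$, and so $x^\kappa=y$ on these levels.

Choose $J$ such that this holds on all levels $i\ge J$ and $\varphi(t^{o_{J-1}})=1$. By Lemma 4, $\varphi(K_{\ge J})=1$. Choose $\kappa'\in K$ that agrees with $z$ under $\varphi$ and on the levels $i<J$. Let $z_0$ be the product of the $K_{<J}$-component of $\kappa'$ and the $K_{\ge J}$-component of $\kappa$. Then $x^{z_0}=y$ in $W$ and on every level, and $\varphi(z_0)=\varphi(z)$.

*Case 2: $k=0$.* Now $x,y\in B$. Suppose first that $x\in K$ and $x_\infty=1$. Then $x$ is trivial on all levels $i\ge J$, for some $J$. Any $z_0\in\Gamma$ that agrees with $z$ under $\varphi$ and on the levels $i<J$ has the required properties. We exclude this situation from now on.

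We show that $\tau=\chi(z)$ is an integer. If $x\notin K$, consider the images of $x$ and $y$ in $\mathbf Z[t^{\pm1}]$. If $x\in K$, then $y\in K$, and we consider $x_\infty$ and $y_\infty$ instead. In either case we have two finitely supported functions on $\mathbf Z$ (see Lemma 3(b)), and the first is nontrivial. Fix a point $\nu$ in its support. On functions over $\mathbf Z/n_i$, conjugation by $z$ translates supports by $\tau$. So, for each large $i$, there is a point $\nu'$ in the support of the second function with $\nu+\tau\equiv\nu'\pmod{n_i}$. Some $\nu'$ occurs for infinitely many $i$, and hence $\tau=\nu'-\nu$.

After conjugating $x$ by $t^\tau$, we may assume that $z\in\bar B$. Then $x$ and $y$ have the same image in $W$. Take $I$ as in Lemma 3(b). Choose $R$ so that $I\subseteq[-R,R]$ and $x,y$ have radius at most $R$.

Let $\nu\in I$. For all large $i$, the elements $x_\infty(\nu)$ and $y_\infty(\nu)$ are conjugate in $\Delta_i$, and hence in $D_i$. They are therefore conjugate in $D$. Choose an index $j(\nu)$ with $a_{j(\nu)}>3R$ such that $d_{j(\nu)}$ conjugates the first to the second. Put
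$$b=\prod_{\nu\in I}f^{[\nu-a_{j(\nu)}]}\in B.$$

For $l\ne j$ and $a\in\{0,a_1,a_2,\dots\}$, inequality (1) gives $|a_l-a_j-a|\ge0.98\,a_j$. Therefore, on all large levels, the support of the factor indexed by $\nu$ meets the set
$$\{0,a_1,\dots,a_i\}+[-R,R]$$
at most in the point $\nu$, where its value is $d_{j(\nu)}$. This set contains $I$ and the supports of $x_i$ and $y_i$. It follows that $x^b=y$ on all large levels.

Choose $J$ such that this holds on all levels $i\ge J$, and also $R\le o_{J-1}$ and $\varphi(t^{o_{J-1}})=1$. Choose $c\in B$ that agrees with $b^{-1}z$ under $\varphi$ and on the levels $i<J$. In a word for $c$, replace each $f^{[m]}$ by $f^{[m']}$, where $m'\equiv m\pmod{o_{J-1}}$ is $J$-generic. The resulting element $c'$ still agrees with $b^{-1}z$ under $\varphi$ and on the levels $i<J$. By Lemma 3(c), it commutes with $y$ on the levels $i\ge J$. The base group of $W$ is abelian, so $z_0=bc'$ satisfies $x^{z_0}=y$ in $W$ and on every level. Also $\varphi(z_0)=\varphi(z)$. $\square$

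*Proof of Theorem A.* By Lemma 5, $\delta$ embeds $G$ in the 2-generator group $\Gamma$. By Proposition 6 and Lemma 1, $\Gamma$ is hereditarily conjugacy separable. We have $\Gamma''\le K$, and $K$ embeds in a direct product of copies of the groups $D_i'$. So $\Gamma''$ satisfies the laws of $G$.

Let $G$ be finitely generated. The kernel of $G\to L_i$ is $N_{r(i)}$ for large $i$, so $\hat G\to\hat\Gamma$ is injective. Elements of $G$ that are conjugate in $\hat G$ are conjugate in $\hat\Gamma$, and hence in $\Gamma$. Conversely, if $\delta(g)$ and $\delta(g')$ are conjugate in $\Gamma$, then $g$ and $g'$ are conjugate in every $D_i$. The constant functions $g$ and $g'$ are then conjugate in every factor of $P$. So $g$ and $g'$ are conjugate in every $Q_r$, and hence in $\hat G$. $\square$

**7. Corollary.** (a) *There is a 2-generator hereditarily conjugacy separable group containing every finitely generated linear group and every finitely presented residually finite group.*

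(b) *There is a 2-generator hereditarily conjugacy separable group of derived length at most $4$ containing every finitely generated metabelian group.*

*Proof.* Each of these families has countably many isomorphism types. Finitely generated linear groups are residually finite by Mal'cev's theorem, and finitely generated metabelian groups by Hall's [6]. Apply Theorem A to the restricted direct product of the groups in question. $\square$

**8. Remarks.**

8.1. The bound $d+2$ cannot be replaced by $d+1$. The group $\bigoplus_p\mathbf Z/p$ is abelian and residually finite. But the finite element orders in a finitely generated metabelian group are bounded, because its derived subgroup is a Noetherian module.

8.2. One cannot ask for $\Gamma$ to be finitely presented. A finitely presented residually finite group has solvable word problem, while some finitely generated residually finite groups do not. We do not determine which groups embed in finitely presented conjugacy separable groups.

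## 4. Amalgamated free products

In this section we prove the combination result needed for Theorems B and C.

Let $\Gamma=A*_EB$, where $A$ and $B$ carry $\mathcal C$-topologies. Let $\alpha=(U,V)$ be a pair of open normal subgroups of $A$ and $B$ with $U\cap E=V\cap E$. Put
$$A_\alpha=A/U,\qquad B_\alpha=B/V,\qquad E_\alpha=E/(E\cap U),\qquad \Gamma_\alpha=A_\alpha*_{E_\alpha}B_\alpha.$$
Call $\alpha$ *admissible* if $\Gamma_\alpha$ is free-by-$\mathcal C$. Consider the following conditions.

(i) Every pair of open subgroups of $A$ and $B$ contains an admissible pair.

(ii) $E$ is closed in $A$ and in $B$, and is normal in $B$.

(iii) If $1\ne e\in\bar E$, $a\in\bar A$ and $e^a\in\bar E$, then $a\in\bar E$.

(iv) An element of $A$ with an $\bar A$-conjugate in $\bar E$ has an $A$-conjugate in $E$.

(v) If $a,a'\in A-E$ and $\varepsilon,\varepsilon'\in\bar E$ satisfy $\varepsilon a\varepsilon'=a'$, then $\varepsilon\in E$.

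All five hold when $E=1$.

Assume (i) and (ii). Give $\Gamma$ the topology defined by the quotients in $\mathcal C$ of the groups $\Gamma_\alpha$, for admissible $\alpha$. The phrase "for small $\alpha$" will mean "for all admissible pairs contained in a suitable one". By (ii), a reduced word in $\Gamma$ remains reduced in $\Gamma_\alpha$ for small $\alpha$. It follows that this is a $\mathcal C$-topology, that it induces the given topologies on $A$ and $B$, and that $A$ is closed. The completion $\bar\Gamma$ is the inverse limit of the groups $(\Gamma_\alpha)_{\hat{\mathcal C}}$.

**9. Proposition.** *Assume* (i)–(v).

(a) *Let $h\in\bar A$ have no $\bar A$-conjugate in $\bar E$, and let $g\in\Gamma$ be conjugate to $h$ in $\bar\Gamma$. Then some $\Gamma$-conjugate of $g$ lies in $A$ and is conjugate to $h$ in $\bar A$.*

(b) *If $A$ and $B$ satisfy* (CS), *so does $\Gamma$. The same is true for* (CD).

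*Proof.* Let $T_\alpha$ be the Bass–Serre tree of $\Gamma_\alpha$ [16]. Its base edge has stabilizer $E_\alpha$, and the endpoints $v_A,v_B$ of that edge have stabilizers $A_\alpha,B_\alpha$.

(a) Take $g$ cyclically reduced. By compactness, for small $\alpha$ the image of $h$ has no $A_\alpha$-conjugate in $E_\alpha$. So it fixes only the vertex $v_A$. By Lemma 1, the images of $g$ and $h$ are conjugate in $\Gamma_\alpha$. Thus $g$ fixes a single vertex, which lies in the orbit of $v_A$. Since $g$ is cyclically reduced, this forces $g\in A$. Every conjugating element then fixes $v_A$, and so lies in $A_\alpha$. Compactness gives the assertion.

(b) Let $g,g'\in\Gamma-\{1\}$ and $z\in\bar\Gamma$ satisfy $g^z=g'$. Let $O$ be an open normal subgroup of $\bar\Gamma$; for (CS), take $O=\bar\Gamma$. By Lemma 1(b), for small $\alpha$ there is $z_\alpha\in\Gamma_\alpha$ that conjugates $g$ to $g'$ and maps to $zO$ in $\bar\Gamma/O$. We may replace $g$ and $g'$ by $\Gamma$-conjugates, adjusting $z$ accordingly, so we take both to be cyclically reduced. Either both lie in $A\cup B$, or they have the same even length.

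*Case 1: both have length $2m\geq2$.* After cyclic permutations, write $g=a_1b_1\cdots a_mb_m$ and $g'=a_1'b_1'\cdots a_m'b_m'$. Both axes in $T_\alpha$ contain the base edge, and $z_\alpha$ carries the oriented axis of $g'$ to that of $g$. Hence
$$z_\alpha=g^n\,w\,\varepsilon_\alpha,\qquad w=a_1b_1\cdots a_jb_j,\quad 0\le j<m,\quad\varepsilon_\alpha\in E_\alpha.$$
There are finitely many possibilities for $j$ and $g^nO$. As the admissible pairs form a directed set, one choice of $j$ and $n$ works for all small $\alpha$.

Let $a=a_{j+1}$ be the first syllable of $g^w$. Comparing reduced forms in $(g^w)^{\varepsilon_\alpha}=g'$ gives $\varepsilon_\alpha^{-1}a\varepsilon_\alpha'=a_1'$ for some $\varepsilon'_\alpha\in E_\alpha$. By compactness, there are $\varepsilon,\varepsilon'\in\bar E$ with
$$(g^w)^\varepsilon=g',\qquad g^nw\varepsilon\in zO,\qquad \varepsilon^{-1}a\varepsilon'=a_1'.$$
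By (v), $\varepsilon\in E$. Take $z_0=g^nw\varepsilon$.

*Case 2: both lie in $A\cup B$.* We may assume that each of $g,g'$ either lies in $B$, or lies in $A$ and has no $A$-conjugate in $E$.

Suppose one of them is of the second kind. By (iv) and the argument in (a), both lie in $A$, and $z_\alpha\in A_\alpha$ for small $\alpha$. By compactness, $g$ is conjugated to $g'$ by an element of $\bar A\cap zO$. The hypothesis on $A$ now gives $z_0$.

Suppose both lie in $B$. It suffices to show that $z_\alpha$ can be chosen in $B_\alpha$ for small $\alpha$, since compactness and the hypothesis on $B$ then give $z_0$. If one of $g,g'$ is not in $E$, then by (ii) it fixes only $v_B$ for small $\alpha$. In that case $z_\alpha\in B_\alpha$.

Finally, let $g,g'\in E$. Fix a small $\alpha$ with $g\ne1$ in $\Gamma_\alpha$. By (iii) and compactness, there is an admissible pair $\beta$ contained in $\alpha$ with the following property: if $a\in A_\beta$, if $e\in E_\beta$ has nontrivial image in $E_\alpha$, and if $e^a\in E_\beta$, then $a$ maps into $E_\alpha$.

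Write $z_\beta=z_1\cdots z_r$ in reduced form. The element $g$ fixes the base edge of $T_\beta$ and its translate by $z_\beta$, so it fixes the path between them. Thus every $g^{z_1\cdots z_j}$ lies in $E_\beta$, and each has nontrivial image in $E_\alpha$. Hence all syllables of $z_\beta$ from $A_\beta$ map into $E_\alpha$. The image of $z_\beta$ in $\Gamma_\alpha$ therefore lies in $B_\alpha$, and we take it as $z_\alpha$. $\square$

## 5. Embeddings for an arbitrary variety

In this section we prove Theorems B and C. Fix a prime $p$ with $\mathbf Z/p\in\mathcal C$. Call $q$ a *$\mathcal C$-number* if $\mathbf Z/q\in\mathcal C$. A sequence indexed by $\mathbf Z$ will be called *periodic* if it has a period that is a $\mathcal C$-number.

Let $H$ be a countable group with a $\mathcal C$-topology given by a chain $H=N_0\ge N_1\ge\cdots$.

**10. Lemma.** *There is a sequence $(h_i)_{i\in\mathbf Z}$ generating $H$ such that a normal subgroup $N$ of $H$ is open if and only if $(h_iN)$ is periodic.*

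*Proof.* List the elements of $H$ as $u_1,u_2,\dots$, each infinitely often. Let $T_n$ be a transversal for $N_{n+1}$ in $N_n$ containing $1$. Write
$$u_k=\tau_0\cdots\tau_{k-1}r_k,\qquad\tau_n\in T_n,\quad r_k\in N_k.$$
List successively the finite sets $T_0$, $T_1\cup\{r_1\}$, $T_2\cup\{r_2\},\dots$, to obtain a sequence $g_0,g_1,\dots$. The terms from the set containing $T_n$ onwards lie in $N_n$ and generate it. So $g_j\to1$, and every tail of the sequence generates an open subgroup.

Put $h_0=1$, and $h_i=g_{v_p(i)}$ for $i\ne0$, where $v_p$ is the $p$-adic valuation. If $N$ contains $g_j$ for all $j\ge k$, then $(h_iN)$ has period $p^k$. Conversely, if $(h_iN)$ has period $q$, then $h_{qp^j}\in N$ for all $j\ge0$. So $N$ contains a tail, and is open. $\square$

**The amalgam.** Let $F$ be the free group on $c,x,w,y$, with its pro-$\mathcal C$ topology. Let $A=H*F$, with the topology of Section 4. Its open normal subgroups are the $N$ with $A/N\in\mathcal C$ and $N\cap H$ open in $H$. Put
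$$c_i=c^{y^i},\qquad x_i=x^{y^i},\qquad w_i=w^{y^i},\qquad e_i=x_i\,h_i\,c\,w_i\qquad(i\in\mathbf Z).$$
Note that the middle letter of $e_i$ is $c=c_0$ for every $i$.

Let $A^0$ be the kernel of the exponent of $y$. It is the free product of the groups $H^{y^i}$, $\langle c_i\rangle$, $\langle x_i\rangle$ and $\langle w_i\rangle$. Hence the $e_i$ freely generate a subgroup $E$, and
$$A^0=E*M,\qquad M=\langle H^{y^i},c_i,w_i\mid i\in\mathbf Z\rangle.$$
We give these subgroups the topology induced from $A$. One has $\bar A=\overline{A^0}\rtimes\overline{\langle y\rangle}$, with $\overline{\langle y\rangle}\cong\mathbf Z_{\hat{\mathcal C}}$.

Let $B=E\rtimes\langle b\rangle$, where $e_i^b=e_{i+1}$. This is the free group on $e_0$ and $b$, and we give it its pro-$\mathcal C$ topology. Define
$$\Gamma=A*_EB.$$
Since $e_0=xcw$ and $h_i=x_i^{-1}e_0^{b^i}w_i^{-1}c^{-1}$, the group $\Gamma$ is generated by the five elements $c,x,w,y,b$.

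Let $\rho:A\to B$ send $x$ to $e_0$ and $y$ to $b$, and kill $H$, $c$ and $w$. It is continuous, and it is the identity on $E$.

**11. Lemma.** (a) *The groups $A$ and $B$ induce the same topology on $E$.*

(b) *The topology of $A^0$ is the topology of Section 4 on the free product $E*M$. In particular, the retraction $r:A^0\to E$ that kills $M$ is continuous.*

(c) *For each $\mathcal C$-number $q$ there is a continuous homomorphism $\kappa_q:A^0\to B$ that kills every $H^{y^i}$ and satisfies*
$$\kappa_q(x_i)=b^{-i},\qquad\kappa_q(w_i)=b^i,\qquad\kappa_q(c_i)=\begin{cases}e_0&\text{if }q\mid i,\\1&\text{if }q\nmid i.\end{cases}$$
*It is the identity on $E$, and it kills $E^{y^m}$ whenever $q\nmid m$.*

*Proof.* A homomorphism $\psi:A^0\to Q\in\mathcal C$ is continuous if and only if it is continuous on each $H^{y^i}$ and is invariant under conjugation by $y^q$, for some $\mathcal C$-number $q$. Necessity is clear. For sufficiency, extend $\psi$ to $A^0\langle y^q\rangle$ by killing $y^q$. The core in $A$ of the kernel of this extension is open, because $\mathcal C$ is extension-closed. In the same way, a homomorphism $\psi:E\to Q$ is continuous for the topology induced from $B$ if and only if $(\psi(e_i))$ is periodic.

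(a) By Lemma 10, $(e_i)$ is periodic in every continuous finite quotient of $A$. This gives one inclusion of topologies, and the continuity of $\rho$ gives the other.

(b) Suppose $\psi:A^0\to Q\in\mathcal C$ is continuous on $E$ and on $M$. The images of $e_i$, $w_i$ and $h_i$ are periodic, and hence so is the image of $x_i=e_iw_i^{-1}c^{-1}h_i^{-1}$. So $\psi$ satisfies the criterion above.

(c) The composite of $\kappa_q$ with any quotient of $B$ in $\mathcal C$ satisfies the criterion. Also $\kappa_q(e_i)=b^{-i}e_0b^i=e_i$. Finally,
$$e_i^{y^m}=x_{i+m}\,h_i^{y^m}\,c_m\,w_{i+m}$$
maps to $1$ when $q\nmid m$. $\square$

**12. Proposition.** *Suppose that $H$ satisfies* (CS). *Then $\Gamma=A*_EB$ satisfies conditions* (i)–(v), *and the resulting topology on $\Gamma$ is its pro-$\mathcal C$ topology. The group $\Gamma$ satisfies* (CS), *and it satisfies* (CD) *if $H$ does.*

*Proof.* By Lemma 1, $F$ and $B$ satisfy (CD). Proposition 9, applied to $H*F$, shows that $A$ satisfies (CS), and satisfies (CD) if $H$ does. We now check the five conditions.

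(i) Let $U_0\triangleleft A$ and $V_0\triangleleft B$ be open. By Lemma 11(a), there is an open normal subgroup $V\le V_0$ of $B$ with $V\cap E\le U_0$. Put $U=U_0\cap\rho^{-1}(V)$. Then $U\cap E=V\cap E$. For $\alpha=(U,V)$, the map $\rho$ induces a retraction $\Gamma_\alpha\to B_\alpha$.

The kernel of this retraction has finite index and acts on the Bass–Serre tree with trivial edge stabilizers. So it is a free product of a free group and finitely many groups in $\mathcal C$, and is therefore free-by-$\mathcal C$. As $\mathcal C$ is extension-closed, $\Gamma_\alpha$ is free-by-$\mathcal C$.

(ii) The subgroups $A^0\le A$ and $E\le B$ are kernels of continuous homomorphisms to $\mathbf Z$ with its pro-$\mathcal C$ topology. Also $E$ is a continuous retract of $A^0$. So $E$ is closed in both factors.

(iii) Write $a=y^\lambda a_0$, with $\lambda\in\mathbf Z_{\hat{\mathcal C}}$ and $a_0\in\overline{A^0}$. If $\lambda\ne0$, choose a $\mathcal C$-number $q$ with $\lambda\not\equiv0\pmod q$. By Lemma 11(c) and continuity, $\kappa_q(e^{y^\lambda})=1$. Then $e^a=\kappa_q(e^a)=1$, a contradiction. So $a\in\overline{A^0}$.

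Consider a free product $E_1*M_1$ of continuous finite quotients of $E$ and $M$, with $e\ne1$ in $E_1$. The factor $E_1$ is malnormal in it. By Lemma 1(b), the image of $a$ in its completion is a limit of elements of $E_1*M_1$ that conjugate $e$ into $E_1$. So this image lies in the finite group $E_1$. By Lemma 11(b), $a\in\bar E$.

(iv) Let $1\ne a\in A$ and $a^z\in\bar E$. Then $a\in A^0$. Write $z=y^\lambda z_0$ with $z_0\in\overline{A^0}$. An expression for $a$ in the free product $A^0$ involves $c_i$ only for $i$ in a finite set $S$.

Suppose that $\lambda\notin\mathbf Z$. Choose a $\mathcal C$-number $q$ with $i+\lambda\not\equiv0\pmod q$ for all $i\in S$. Then $\kappa_q(a^{y^\lambda})\in\overline{\langle b\rangle}$. This element is conjugate in $\bar B$ to $\kappa_q(a^z)=a^z\in\bar E$. Since $\bar E$ is normal in $\bar B$ and meets $\overline{\langle b\rangle}$ trivially, we get $a=1$, a contradiction.

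So $\lambda\in\mathbf Z$, and after conjugating $a$ we may assume that $z\in\overline{A^0}$. We now use the retraction argument of [15], Lemma 6. We have $a^z=r(a^z)=r(a)^{r(z)}$, so $a$ is conjugate in $\bar A$ to $r(a)\in E$. By (CS), they are conjugate in $A$.

(v) The elements $a$ and $a'$ have the same exponent of $y$. Write $a=a_0y^m$ and $a'=a_0'y^m$ with $a_0,a_0'\in A^0$. Then
$$\varepsilon\,a_0\,(\varepsilon')^{y^{-m}}=a_0'.$$
If $m\ne0$, apply $\kappa_q$ with $q\nmid m$. This gives $\varepsilon=\kappa_q(a_0')\kappa_q(a_0)^{-1}\in B\cap\bar E=E$.

If $m=0$, multiply $a$ and $a'$ by elements of $E$ so that their reduced forms in $E*M$ begin and end with syllables in $M$. These forms remain reduced in $E_1*M_1$ for all sufficiently large continuous finite quotients $E_1,M_1$. This free product embeds in its pro-$\mathcal C$ completion, and comparison of reduced forms shows that $\varepsilon$ has trivial image in $E_1$. Thus $\varepsilon=1$.

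It remains to identify the topology. Let $N\triangleleft\Gamma$ with $\Gamma/N\in\mathcal C$. The orders of $y$ and $b$ modulo $N$ are $\mathcal C$-numbers. So $x_i$, $w_i$ and $e_i$ are periodic modulo $N$, and hence so is $h_i$. By Lemma 10, $N\cap H$ is open in $H$. Thus $N\cap A$ and $N\cap B$ are open, and by (i) they contain an admissible pair. So $N$ is open.

The remaining assertions follow from Proposition 9(b). $\square$

*Proof of Theorem B.* A subgroup of a residually $\mathcal C$ group is residually $\mathcal C$. Conversely, let $G$ be countable and residually $\mathcal C$. Choose a descending chain of normal subgroups with quotients in $\mathcal C$ and trivial intersection, and let $P$ be the corresponding completion. Lemma 2 gives a countable group $H$ with $G\le H\le P$ that satisfies (CD) for the topology induced from $P$. By Proposition 12 and Lemma 1(a), the 5-generator group $\Gamma\ge H$ is hereditarily conjugacy $\mathcal C$-separable. $\square$

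*Proof of Theorem C.* Nonconjugate elements of a malnormal subgroup remain nonconjugate in the ambient group. So a malnormal subgroup of a conjugacy $\mathcal C$-separable group is conjugacy $\mathcal C$-separable.

Conversely, let $H$ be countable and conjugacy $\mathcal C$-separable. It has countably many pairs of nonconjugate elements, so the chain $(N_n)$ can be chosen to separate them all. Then $H$ satisfies (CS). By Proposition 12, $\Gamma$ is finitely generated and conjugacy $\mathcal C$-separable.

The map $\rho$ kills $\bar H$ and is the identity on $\bar E$. So no nontrivial element of $\bar H$ has an $\bar A$-conjugate in $\bar E$. In particular, a nontrivial element of $H$ fixes only one vertex of the Bass–Serre tree of $\Gamma$. Since $H$ is malnormal in $A=H*F$, it is malnormal in $\Gamma$.

The retraction $\pi:A\to H$ that kills $F$ is continuous. So $H$ is closed in $A$, and hence in $\Gamma$.

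Finally, let $1\ne g\in\Gamma$ be conjugate in $\Gamma_{\hat{\mathcal C}}$ to $h\in\bar H$. By Proposition 9(a), $g$ is conjugate in $\Gamma$ to an element $a\in A$ that is conjugate to $h$ in $\bar A$. Applying $\pi$ shows that $\pi(a)$ is also conjugate to $h$ in $\bar A$. Since $A$ satisfies (CS), the elements $a$ and $\pi(a)\in H$ are conjugate in $A$. Thus $H$ is conjugacy $\mathcal C$-distinguished in $\Gamma$. $\square$
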